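\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\abcd}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Exact coefficient fields and modules at cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

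\begin{document}

\begin{abstract}
We determine the field generated by the Fourier coefficients of $f|g$ for every newform $f$, of any weight, level and Nebentypus, and every $g\in\SL_2(\Z)$. It can be smaller than the upper bound of Brunault and Neururer, but its index in that bound is at most $144$, and this constant is optimal. For an arbitrary modular form on $\Gamma_1(N)$ we also give generators of the $\Q$-vector space spanned by the coefficients of $f|g$, and even of the module they span over $\Z[1/\delta]$, where $\delta$ is the denominator of the cusp. This answers two questions of Brunault and Neururer. The proofs combine Shimura's formula for the action of $\Aut(\C)$ with a reduction to the cusp $0$.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the field $K_{f|g}$ and the vector space generated by the Fourier coefficients of $f|g$, where $f$ is a modular form on $\Gamma_1(N)$ and $g=\sabcd ABCD\in\SL_2(\Z)$. Put $N'=N/\gcd(CD,N)$. Brunault and Neururer proved that $K_{f|g}\subset K_f(\zeta_{N'})$ when $f$ is modular for $\Gamma_0(N)$, with equality for newforms \cite[Theorems 4.1 and 7.6]{BN}. For forms with Nebentypus $\chi$ they obtained an upper bound \cite[Remark 4.5]{BN}, which we will see is the field
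\[
E=K_f(\zeta_{N'},G(\chi_1)).
\]
Here $\chi_1$ is the prime-to-$C$ part of $\chi$ and $G(\chi_1)$ is its Gauss sum. They asked whether this bound is exact for newforms, and which vector space the coefficients span over $\Q$ or $K_f$ \cite[Questions 7.8 and 7.9]{BN}. We answer both questions.

Our starting point, in Section \ref{sec:zero}, is that one matrix of $\SL_2(\Z)$ carries all the Galois conjugates of $f|g$ to expansions at the cusp $0$. The linear relations between these conjugates can then be read off from explicit $q$-series. We deduce in Theorem \ref{thm:module} a set of generators for the $\Z[1/\gcd(C,N)]$-module spanned by the coefficients of $f|g$, for every $f\in M_k(\Gamma_1(N))$. For a newform $f=\sum a_nq^n$, the generators involve only the $a_n$, the pseudo-eigenvalue of $f$ at $N$, and some elementary exponential sums.

Section \ref{sec:twists} collects lemmas on twists of newforms. With their help we simplify the answer in Section \ref{sec:space}. If the newform $f$ has no non-trivial self-twist modulo $N'$, then the coefficients of $f|g$ span over $K_f$ the space
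\[
G(\chi_1)\sum_{n\,:\,a_n\neq0}K_f\,\zeta_{N'}^n .
\]
If $f$ has no non-trivial inner twist modulo $N'$, they span the same space over $\Q$.

In Section \ref{sec:field} we compute $K_{f|g}$ for all newforms, including those of weight $1$ and those with complex multiplication (Theorem \ref{thm:field}). The result depends on the integer
\[
d=\gcd\{n-1: a_n\neq 0\},
\]
which belongs to $\{1,2,3,4,6,8,12\}$. We show in Theorem \ref{thm:compare} that
\[
K_{f|g}(\zeta_{N'})=E\qquad\text{and}\qquad \zeta_{N'}^{d^2}\in K_{f|g}.
\]
So $[E:K_{f|g}]\leq d^2\leq 144$. Moreover $K_{f|g}=E$ except possibly in two situations: $4\mid N'$ and $a_2=0$; or $3\mid N'$, $a_3=0$ and $f$ has complex multiplication by $\Q(\sqrt{-3})$. In the last section we prove that both exceptions occur, that the index $144$ is attained, and that $K_{f|g}$ need not contain $K_f$. For newforms without self-twists the largest possible index is $4$.

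Since \cite{BN} appeared, Davis \cite{davis} has extended the upper bound for trivial character to Hilbert newforms, using the expression of Fourier coefficients by local Whittaker functions from \cite{corbett-saha}. Denominators have been bounded by \v{C}esnavi\v{c}ius, Neururer and Saha \cite{CNS} for newforms on $\Gamma_0(N)$, and by Zywina \cite{zywina} for $f|W_N$. As far as we know, the exact field for general $g$ had been determined only for newforms with trivial Nebentypus, and the vector space was unknown even in that case. From \cite{BN} we take the idea of computing the stabiliser of $f|g$ in $\Aut(\C)$ by Shimura's formula. The operators $\Phi_m$ of Section \ref{sec:module} are a variant of the traces by which Zywina \cite[\S1.3]{zywina} computes the matrix of $W_N$.

\subsection*{Notations}
The weight $k\geq1$ is an integer, and $q=e^{2\pi i\tau}$. If $h\in\GL_2^+(\R)$ has bottom row $(r,s)$, we write $F|h(\tau)=\det(h)^{k/2}(r\tau+s)^{-k}F(h\tau)$. We put
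\[
S=\abcd0{-1}10,\qquad T^x=\abcd1x01,\qquad W_N=\abcd0{-1}N0,\qquad \zeta_N=e^{2\pi i/N}.
\]
The diamond operator $\langle u\rangle$ is given by any matrix of $\SL_2(\Z)$ with bottom row $(0,u)$ modulo $N$. Newforms are cuspidal and normalised. The field generated by all the Fourier coefficients of a form $F$ is $K_F$, and $F^\sigma$ is obtained by applying $\sigma\in\Aut(\C)$ to these coefficients.

Whenever an automorphism $\sigma$ is under discussion, $\lambda=\lambda(\sigma)\in\widehat{\Z}^\times$ is defined by $\sigma(\zeta)=\zeta^\lambda$ for all roots of unity $\zeta$. For a Dirichlet character $\psi$, we let $G(\psi)\neq0$ be the Gauss sum of the associated primitive character. If $\sigma$ fixes the values of $\psi$, then
\begin{equation}\label{eq:gauss}
\sigma(G(\psi))=\overline\psi(\lambda)G(\psi).
\end{equation}
The quadratic characters of conductors $3$ and $4$ are denoted by $\chi_{-3}$ and $\chi_{-4}$.

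\section{Rationality and integrality}\label{sec:background}

\subsection{Shimura's Theorem}
The group $\SL_2(\Z/N\Z)$ acts on $M_k(\Gamma(N))$. For $h=\sabcd ABCD$ in this group and $\lambda$ a unit modulo $N$, put $h_\lambda=\sabcd A{\lambda B}{\lambda^{-1}C}D$. We use the following result in the form given in \cite[Theorem 3.1]{BN}.

\begin{theorem}\cite[Theorem 8]{shimura1975}\label{thm:shimura}
For $F\in M_k(\Gamma(N))$, $h\in\SL_2(\Z/N\Z)$ and $\sigma\in\Aut(\C)$, we have $F^\sigma\in M_k(\Gamma(N))$ and $(F|h)^\sigma=F^\sigma|h_\lambda$.
\end{theorem}

In particular, if $f\neq0$ has Nebentypus $\chi$, then $f^\sigma$ has Nebentypus $\chi^\sigma$, so that $K_f$ contains the values of $\chi$.

\subsection{The $q$-expansion principle}
The group $M_k(\Gamma(N);\Z)$ of forms with integral coefficients has a $\Z$-basis $F_1,\dots,F_r$ which is a $\C$-basis of $M_k(\Gamma(N))$. Indeed, the reduced echelon basis has rational coefficients by Theorem \ref{thm:shimura}, and their denominators are bounded, as one sees by multiplying by $\Delta$ and applying \cite[Theorem 3.52]{shimura1971}. We fix such a basis.

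\begin{lemma}\label{lem:coordinates}
The Fourier coefficients of $\sum c_iF_i$ generate the additive group $\sum\Z c_i$.
\end{lemma}

\begin{proof}
It is enough to see that the coefficient functionals generate the dual of $M_k(\Gamma(N);\Z)$. Otherwise there is a prime $p$ and a form in $M_k(\Gamma(N);\Z)\setminus pM_k(\Gamma(N);\Z)$ all of whose coefficients are divisible by $p$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:integral}
Let $N=N_1N_2$ with $N_1$ and $N_2$ coprime, and let $w\in\SL_2(\Z/N\Z)$ be the identity modulo $N_1$. The matrix of $F\mapsto F|w$ in the basis $(F_i)$ has entries in $\mathcal O=\Z[1/N_2,\zeta_{N_2}]$.
\end{proposition}

\begin{proof}
We regard modular forms on $\Gamma(N)$ as algebraic modular forms for the arithmetic level structures $\mu_N\times\Z/N\Z\cong\mathcal E[N]$ of \cite[Chapter II]{katz}. By the $q$-expansion principle \cite[\S2.2]{katz}, such a form is defined over a subring of $\C$ if and only if its Fourier coefficients lie in that subring. A structure of level $N$ is a pair of structures of levels $N_1$ and $N_2$. Over $\mathcal O$ we have $\mu_{N_2}\cong\Z/N_2\Z$, so $\SL_2(\Z/N_2\Z)$ acts on the second member of the pair, and hence on the forms defined over $\mathcal O$. Over $\C$, the resulting operators are the slash operators of the matrices congruent to the identity modulo $N_1$. Thus $F_i|w$ has coefficients in $\mathcal O$, and Lemma \ref{lem:coordinates} applies.
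\end{proof}

\section{Moving to the cusp $0$}\label{sec:zero}

From now on we fix $g=\sabcd ABCD\in\SL_2(\Z)$, and we put $\delta=\gcd(C,N)$ and $N'=N/\gcd(CD,N)$. Write $N=N_1N_2$, where $N_1$ is the largest divisor of $N$ prime to $C$. Then $C$ is a unit modulo $N_1$, $D$ is a unit modulo $N_2$, and $N_2$ has the same prime factors as $\delta$. A character $\chi$ modulo $N$ factors accordingly as $\chi_1\chi_2$. Define $x_1,x_2\in\Z/N\Z=\Z/N_1\Z\times\Z/N_2\Z$ and two roots of unity by
\[
x_1=(D/C,\,0),\qquad x_2=(0,\,-C/D),\qquad z_1=\zeta_N^{x_1},\qquad z_2=\zeta_N^{x_2}.
\]
The orders of $z_1$ and $z_2$ are $N_1'=N_1/\gcd(D,N_1)$ and $N_2'=N_2/\delta$. They are coprime and their product is $N'$. Finally, for $t\in(\Z/N_2\Z)^\times$ we define $w_t\in\SL_2(\Z/N\Z)$ by
\[
w_t\equiv\abcd1001\bmod N_1,\qquad w_t\equiv\abcd0{-t}{t^{-1}}0\bmod N_2.
\]

For $f\in M_k(\Gamma_1(N))$, we write the expansion at the cusp $0$ as
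\[
f|S=\sum_{n\geq0}b_n(f)q^{n/N}.
\]
If $f=\sum a_nq^n$ is a newform, then $f|W_N$ is a multiple of the newform $\overline f=\sum\overline{a_n}q^n$, the factor being the pseudo-eigenvalue of $f$ at $N$ \cite[\S1]{atkin-li}. Hence in this case
\begin{equation}\label{eq:b}
b_n(f)=b\,\overline{a_n},
\end{equation}
where $b\neq0$ is $N^{-k/2}$ times the pseudo-eigenvalue.

\begin{proposition}\label{prop:key}
Let $f\in M_k(\Gamma_1(N))$, $\lambda\in(\Z/N\Z)^\times$ and $t\in(\Z/N_2\Z)^\times$. Let $u$ be the unit $(\lambda^{-1}C,\,t^{-1}D)$ of $\Z/N_1\Z\times\Z/N_2\Z$. Then
\[
f|g_\lambda w_t=\sum_{n\geq0}b_n(f|\langle u\rangle)\,z_1^{n\lambda}z_2^{nt^2/\lambda}\,q^{n/N}.
\]
\end{proposition}

\begin{proof}
The bottom row of $g_\lambda w_t$ is $(\lambda^{-1}C,D)$ modulo $N_1$ and $(t^{-1}D,-\lambda^{-1}tC)$ modulo $N_2$. It is therefore $u\cdot(1,x)$ with $x=\lambda x_1+t^2\lambda^{-1}x_2$. Since $(1,x)$ is the bottom row of $ST^x$, the matrix $g_\lambda w_t(ST^x)^{-1}$ has bottom row $(0,u)$. Thus $f|g_\lambda w_t=f|\langle u\rangle|ST^x$.
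\end{proof}

\begin{corollary}\label{cor:key}
Let $f\in M_k(\Gamma_0(N),\chi)$ and $\sigma\in\Aut(\C)$. Then $b_n(f^\sigma)=\chi^\sigma(\lambda)\sigma(b_n(f))$ and
\[
(f|g)^\sigma|w_t=\chi_1^\sigma(\lambda^{-1}C)\chi_2^\sigma(t^{-1}D)\sum_{n\geq0}b_n(f^\sigma)\,z_1^{n\lambda}z_2^{nt^2/\lambda}\,q^{n/N}.
\]
\end{corollary}

\begin{proof}
The matrix $S_\lambda$ has bottom row $\lambda^{-1}(1,0)$, so Theorem \ref{thm:shimura} gives $(f|S)^\sigma=\chi^\sigma(\lambda)^{-1}f^\sigma|S$. The same theorem gives $(f|g)^\sigma=f^\sigma|g_\lambda$, and we apply Proposition \ref{prop:key} to $f^\sigma$.
\end{proof}

\section{Generating the module of coefficients of $f|g$}\label{sec:module}

The operators $w_t$ do not preserve the span of the Fourier coefficients of a form. Their Fourier transforms with respect to $t$, taken together, do preserve it, and this gives our first main result.

\begin{theorem}\label{thm:module}
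Let $f\in M_k(\Gamma_1(N))$, and put $u_t=(C,\,t^{-1}D)\in\Z/N_1\Z\times\Z/N_2\Z$. The $\Z[1/\delta]$-module generated by the Fourier coefficients of $f|g$ is equal to the $\Z[1/\delta]$-module generated by the numbers
\begin{equation}\label{eq:generators}
z_1^n\sum_{t\in(\Z/N_2\Z)^\times}b_n(f|\langle u_t\rangle)\,z_2^{nt^2}\zeta_{N_2}^{mt}\qquad(n\geq0,\ m\in\Z/N_2\Z).
\end{equation}
\end{theorem}

\begin{proof}
Let $R=\Z[1/\delta]=\Z[1/N_2]$ and $\zeta=\zeta_{N_2}$. For $F\in M_k(\Gamma(N))$, let $\Lambda(F)$ be the $R$-module generated by the coefficients of $F$. By Lemma \ref{lem:coordinates}, it is also generated by the coordinates of $F$ in the basis $(F_i)$. Consider the endomorphisms of $M_k(\Gamma(N))$ given by
\[
\Phi_m(F)=\sum_{t\in(\Z/N_2\Z)^\times}\zeta^{mt}F|w_t\qquad(m\in\Z/N_2\Z).
\]
By Proposition \ref{prop:key} with $\lambda=1$, the numbers \eqref{eq:generators} are the coefficients of the forms $\Phi_m(f|g)$. It therefore suffices to prove that $\Lambda(F)=\sum_m\Lambda(\Phi_m(F))$ for all $F$.

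We identify endomorphisms with their matrices in the basis $(F_i)$. Since $(w_t)_\lambda=w_{\lambda t}$, Theorem \ref{thm:shimura} gives
\[
\Phi_m(F)^\sigma=\sum_t\zeta^{m\lambda t}F^\sigma|w_{\lambda t}=\Phi_m(F^\sigma)\qquad(\sigma\in\Aut(\C)).
\]
So $\Phi_m$ has rational entries. By Proposition \ref{prop:integral} they lie in $R[\zeta]\cap\Q=R$, whence $\Lambda(\Phi_m(F))\subset\Lambda(F)$.

Conversely, we have $\sum_m\zeta^{-m}\Phi_m(F)=N_2\,F|w_1$. Applying Proposition \ref{prop:integral} to $w_1^{-1}$, we find matrices $\Psi_m$ with entries in $R[\zeta]$ such that $\sum_m\Psi_m\Phi_m=1$. Choose an $R$-linear map $\pi:R[\zeta]\to R$ with $\pi(1)=1$, and apply it to each entry of this identity. As the $\Phi_m$ have entries in $R$, we obtain $\sum_m\pi(\Psi_m)\Phi_m=1$. The coordinates of $F$ are thus $R$-linear combinations of those of the $\Phi_m(F)$.
\end{proof}

For a character $\chi$ modulo $N$, put
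\[
y_{n,m}=\sum_{t\in(\Z/N_2\Z)^\times}\overline{\chi_2}(t)\,z_2^{nt^2}\zeta_{N_2}^{mt}.
\]
This depends on $n$ only modulo $N_2'$. For each $n$ there is an $m$ with $y_{n,m}\neq0$, because $m\mapsto y_{n,m}$ is the Fourier transform of a nonzero function on $\Z/N_2\Z$. Inserting \eqref{eq:b} in Theorem \ref{thm:module} gives the following answer to \cite[Question 7.9]{BN} for newforms.

\begin{corollary}\label{cor:module}
Let $f=\sum a_nq^n$ be a newform of level $N$ and Nebentypus $\chi$. Over any subring of $\C$ containing $1/\delta$, in particular over $\Q$, the coefficients of $f|g$ span the same module as the numbers
\[
\chi_1(C)\chi_2(D)\,b\,\overline{a_n}\,z_1^n\,y_{n,m}\qquad(n\geq1,\ m\in\Z/N_2\Z).
\]
\end{corollary}

\begin{remark}
These statements fail over $\Z$. If $g=1$ and $f$ is a newform on $\Gamma_0(p)$ with $p$ prime, then $b=\pm p^{-k/2}$, and the numbers above generate $p^{-k/2}\sum_n\Z a_n$.
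\end{remark}

Over $K_f$, one only needs to know which of the $b_n(f)$ vanish. To see this we use the following device. Let $K\subset L$ be a finite Galois extension of subfields of $\C$. For $X\subset L$, let $X^\natural$ be the $\C$-span of the functions $\sigma\mapsto\sigma(x)$ on $\Aut(\C/K)$, where $x$ runs through $X$. Since $L\otimes_K\C\cong\C^{\Gal(L/K)}$, two subsets $X$ and $Y$ of $L$ have the same $K$-span if and only if $X^\natural=Y^\natural$.

\begin{proposition}\label{prop:Kspan}
Let $f\in M_k(\Gamma_0(N),\chi)$ be nonzero. The $K_f$-span of the coefficients of $f|g$ is equal to the $K_f$-span of the numbers
\[
G(\chi_1)\,z_1^n\sum_{t\in(\Z/N_2'\Z)^\times}z_2^{nt^2+mt}\qquad(b_n(f)\neq0,\ m\in\Z/N_2'\Z).
\]
\end{proposition}

\begin{proof}
Take $K=K_f$ and $L=K_f(\zeta_N)$. By Theorem \ref{thm:shimura}, the set $X$ of coefficients of $f|g$ is contained in $L$. The space $X^\natural$ consists of the functions $\sigma\mapsto\ell((f|g)^\sigma)$, where $\ell$ is any linear form on $M_k(\Gamma(N))$. For each fixed $t$, these linear forms are spanned by the coefficients of $F|w_t$, viewed as functions of $F$. By Corollary \ref{cor:key}, for each $t$ the space $X^\natural$ is therefore spanned by the functions
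\begin{equation}\label{eq:phi}
\phi_{n,t}(\sigma)=\overline{\chi_1}(\lambda)\,z_1^{n\lambda}z_2^{nt^2/\lambda}\qquad(b_n(f)\neq0).
\end{equation}
By \eqref{eq:gauss} and the substitution $t\mapsto t/\lambda$, the function attached to the number of index $(n,m)$ in the statement is $G(\chi_1)\sum_tz_2^{mt}\phi_{n,t}$. By Fourier inversion on $\Z/N_2'\Z$, these functions span the same space as all the $\phi_{n,t}$, namely $X^\natural$.
\end{proof}

\begin{remark}\label{rk:E}
In particular the coefficients of $f|g$ lie in $G(\chi_1)K_f(\zeta_{N'})$. As they are not all zero, this is the $K_f(\zeta_{N'})$-line of \cite[Theorem 4.4]{BN}. The field of \cite[Remark 4.5]{BN} is generated by that line, so it is
\[
E=K_f(\zeta_{N'},G(\chi_1)).
\]
For the matrices attached to Atkin--Lehner operators, the presence of this Gauss sum is a theorem of Cohen, see \cite[Corollary 5.1]{BN}.
\end{remark}

\section{Twists of newforms}\label{sec:twists}

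In Sections \ref{sec:twists} to \ref{sec:field}, $f=\sum a_nq^n$ is a newform of weight $k$, level $N$ and Nebentypus $\chi$. We put
\[
\Sigma=\{n\geq1:a_n\neq0\},\qquad d=\gcd\{n-1:n\in\Sigma\}.
\]
We use the basic properties of newforms \cite[\S4.6]{miyake}. We have $a_{mn}=a_ma_n$ as soon as every common prime factor of $m$ and $n$ divides $N$, and
\begin{equation}\label{eq:hecke}
a_p^2-a_{p^2}=\chi(p)p^{k-1}\qquad(p\nmid N).
\end{equation}
For $n$ prime to $N$ we have $\overline{a_n}=\overline\chi(n)a_n$. A newform is determined by almost all of its $a_p$ (strong multiplicity one). It follows that $K_f$ is stable under complex conjugation.

A Dirichlet character $\omega$ is an \emph{inner twist} of $f$ if there is $\sigma\in\Aut(\C)$ such that $\sigma(a_p)=\omega(p)a_p$ for almost all primes $p$. It is a \emph{self-twist} if we can take $\sigma=1$. Lemmas \ref{lem:support} and \ref{lem:span} are elementary forms of familiar facts about inner twists; compare \cite{ribet,KSW}.

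\begin{lemma}\label{lem:support}
Let $M\geq1$, and let $U_M\subset(\Z/M\Z)^\times$ be the set of classes of the elements of $\Sigma$ prime to $MN$. Then $U_M$ is the intersection of the kernels of the self-twists modulo $M$. For every multiple $P$ of $MN$, each class in $U_M$ contains an element of $\Sigma$ prime to $P$.
\end{lemma}

\begin{proof}
Let $U\subset U_M$ be the set of classes having the last property. It contains $1$ and is closed under multiplication, so it is a subgroup. A class outside $U$ contains only finitely many primes of $\Sigma$, so every character trivial on $U$ is a self-twist. If $\omega$ is a self-twist modulo $M$, then by strong multiplicity one $f$ is the newform attached to the eigenform $\sum\omega(n)a_nq^n$. Hence $\omega(n)a_n=a_n$ for $n$ prime to $MN$, and $\omega$ is trivial on $U_M$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:d}
We have $d\in\{1,2,3,4,6,8,12\}$. Every character modulo $d$ is a self-twist of $f$, and $a_p=0$ for every prime $p\mid d$. In particular $d\leq2$ unless $\chi_{-3}$ or $\chi_{-4}$ is a self-twist.
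\end{lemma}

\begin{proof}
Only the first assertion needs a proof. By \eqref{eq:hecke}, for every prime $p\nmid N$ one of $p$ and $p^2$ lies in $\Sigma$, so that $d\mid p^2-1$. By Dirichlet's theorem every unit modulo $d$ has square $1$, which means that $d\mid24$. Let $V$ be a semisimple two-dimensional $\ell$-adic Galois representation attached to $f$ \cite{deligne,deligne-serre}. A self-twist $\omega$ satisfies $V\otimes\omega\cong V$, so it occurs in $V\otimes V^\vee$. There are thus at most four self-twists modulo $d$, which rules out $d=24$.
\end{proof}

The next lemma is the source of the exponent $d^2$.

\begin{lemma}\label{lem:rigid}
Let $\sigma\in\Aut(\C)$, and let $\xi$ be an $N$-th root of unity such that $\sigma(a_n)=\xi^{n-1}a_n$ for all $n\geq1$. Then $\xi^{d^2}=1$.
\end{lemma}

\begin{proof}
Let $m,n\in\Sigma$. Write $n=n_0n_1$, where $n_1$ is the largest divisor of $n$ prime to $N$. By Lemma \ref{lem:support}, there is $n_1'\in\Sigma$ prime to $mN$ with $n_1'\equiv n_1\bmod N$. Put $n'=n_0n_1'$. Then $a_{mn'}=a_ma_{n'}\neq0$, and applying $\sigma$ gives $\xi^{mn'-1}=\xi^{m-1}\xi^{n'-1}$. Since $n'\equiv n\bmod N$, this says that $\xi^{(m-1)(n-1)}=1$. The greatest common divisor of the integers $(m-1)(n-1)$ is $d^2$.
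\end{proof}

\begin{lemma}\label{lem:span}
Assume that $f$ has no non-trivial inner twist modulo $M$, and let $n_0\in\Sigma$. Then the $a_n$ with $n\equiv n_0\bmod M$ span $K_f$ over $\Q$.
\end{lemma}

\begin{proof}
For a multiple $P$ of $MN$, let $V_P\subset K_f$ be the $\Q$-span of the $a_n$ with $n\equiv1\bmod M$ and $n$ prime to $P$. Choose $P$ so that $\dim V_P$ is minimal. Then $V_{nP}=V_P$ for all $n\geq 1$. If $n\equiv1\bmod M$ is prime to $P$, we get $a_nV_P=a_nV_{nP}\subset V_P$. So $V_P$ is a $\Q$-subalgebra of the number field $K_f$, hence a subfield.

Suppose that $\sigma$ fixes $V_P$. By Lemma \ref{lem:support} we have $U_M=(\Z/M\Z)^\times$. Let $n,n'\in\Sigma$ be prime to $P$ and congruent modulo $M$, and choose $m\in\Sigma$ prime to $nn'P$ with $mn\equiv1\bmod M$. Then $\sigma$ fixes $a_ma_n$ and $a_ma_{n'}$, so $\sigma(a_n)/a_n=\sigma(a_{n'})/a_{n'}$. These ratios define a function on $(\Z/M\Z)^\times$. It is a character, as one sees by taking coprime representatives, and it is an inner twist. It is therefore trivial, and $f^\sigma=f$ by strong multiplicity one. This proves that $V_P=K_f$. Finally $K_f=a_{n_0}V_{n_0P}$ is spanned by coefficients $a_{n_0n}$ with $n\equiv1\bmod M$.
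\end{proof}

\section{Simplifying the coefficient space}\label{sec:space}

In the absence of self-twists, the exponential sums of Section \ref{sec:module} can be removed.

\begin{theorem}\label{thm:space}
Let $f$ be a newform with no non-trivial self-twist modulo $N'$, and let $N_0$ be the product of the primes $p\mid N'$ such that $a_p=0$.
\begin{enumerate}
\item The $K_f$-span of the Fourier coefficients of $f|g$ is
\[
G(\chi_1)\sum_{n\in\Sigma}K_f\,\zeta_{N'}^n=G(\chi_1)\sum_{\gcd(n,N_0)=1}K_f\,\zeta_{N'}^n .
\]
\item If $f$ has no non-trivial inner twist modulo $N'$, this space is also their $\Q$-span.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega\subset\Z/N'\Z$ be the set of classes prime to $N_0$. By multiplicativity, $\Sigma$ maps into $\Omega$. Conversely, a class $r\in\Omega$ is the product of $\gcd(r,N')$, which lies in $\Sigma$, and of a unit. By Lemma \ref{lem:support} this unit is represented by an element of $\Sigma$ prime to $N$. So the image of $\Sigma$ is $\Omega$, and the two spaces in (1) agree.

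Let $X$ be the set of coefficients of $f|g$, and take $K=K_f$. By \eqref{eq:phi} with $t=1$ and \eqref{eq:b}, the space $X^\natural$ is spanned by the functions $\overline{\chi_1}(\lambda)z_1^{n\lambda}z_2^{n/\lambda}$ with $n\in\Omega$. We have $\Omega=\Omega_1\times\Omega_2$, where $\Omega_i\subset\Z/N_i'\Z$ is stable under multiplication by units. Let $W$ be the space of functions on $(\Z/N_2'\Z)^\times$ spanned by $\lambda\mapsto z_2^{n\lambda}$ for $n\in\Omega_2$. It is stable under translations, so it is spanned by characters. It is also stable under complex conjugation, because $\Omega_2=-\Omega_2$. Hence it is stable under the substitution $\lambda\mapsto\lambda^{-1}$. It follows that $X^\natural$ is spanned by the functions $\overline{\chi_1}(\lambda)(z_1z_2)^{n\lambda}$ with $n\in\Omega$. In other words $X^\natural=Y^\natural$ for $Y=\{G(\chi_1)(z_1z_2)^n:n\in\Omega\}$. As $z_1z_2$ has order $N'$, this proves (1).

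In Corollary \ref{cor:module}, the factor $z_1^ny_{n,m}$ depends on $n$ only modulo $N'$. Under the assumption of (2), Lemma \ref{lem:span} shows that the $\overline{a_n}$ with $n$ in a given class modulo $N'$ span either $0$ or $K_f$ over $\Q$. So the $\Q$-span of $X$ is a $K_f$-vector space.
\end{proof}

If $K_f\cap\Q(\zeta_{N'})=\Q$, the space in Theorem \ref{thm:space} has dimension
\[
\varphi(N')\prod_{p^2\mid N',\ a_p=0}\Bigl(1-\frac1p\Bigr)
\]
over $K_f$. Indeed the roots of unity of order $p^j$ span $\Q(\zeta_p)$ if $j=1$, and span the kernel of the trace to $\Q(\zeta_{p^{j-1}})$ if $j\geq2$. This applies for instance to the newform of any elliptic curve over $\Q$ without complex multiplication.

The assumption on self-twists cannot be dropped. For the newform $f=\eta(3\tau)^8$ of level $9$ and $g=ST^3$, we have $N'=3$ and $f|g=3^{-4}\zeta_3\,\eta(\tau/3)^8$. Its coefficients span $\Q\zeta_3$ and not $\Q(\zeta_3)$. In such cases the answer is given by Corollary \ref{cor:module} and Proposition \ref{prop:Kspan}.

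\section{Computing the coefficient field of a newform}\label{sec:field}

We now allow the newform $f$ to have arbitrary twists. For $\sigma\in\Aut(\C)$, put
\[
\xi=\xi(\sigma)=z_1^{1-\lambda}z_2^{1-1/\lambda}.
\]
Since the orders of $z_1$ and $z_2$ are coprime with product $N'$, for every integer $j$ we have
\begin{equation}\label{eq:xi}
\xi^j=1\iff\sigma\text{ fixes }\zeta_{N'}^j.
\end{equation}

\begin{proposition}\label{prop:proportional}
The form $(f|g)^\sigma$ is a multiple of $f|g$ if and only if
\begin{equation}\label{eq:star}
\sigma(\overline{a_n})=\xi^{n-1}\overline{a_n}\qquad(n\geq1).
\end{equation}
In this case $\xi^{d^2}=1$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:key} and \eqref{eq:b}, the form $(f|g)^\sigma|w_1$ is a nonzero multiple of
\[
\sum_{n\geq1}\sigma(\overline{a_n})\,\xi^{1-n}(z_1z_2)^{n-1}q^{n/N}.
\]
This series has first coefficient $1$. Comparing it with the series for $\sigma=1$ gives the first assertion. The second is Lemma \ref{lem:rigid} for the newform $\overline f$.
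\end{proof}

To pass from \eqref{eq:star} to generators of a field, we need a number on which $\sigma$ acts through $z_2^{1/\lambda-1}$. For a root of unity $\zeta$ of prime power order $M$, define
\[
\zeta^*=\begin{cases}\zeta&\text{if }M\mid24,\\ \sqrt2\,\zeta&\text{if }M=16,\\ \zeta^3&\text{if }M=32,\\ \zeta^{-1}&\text{otherwise.}\end{cases}
\]
For an arbitrary root of unity $\zeta$, let $\zeta^*$ be the product of these numbers over the primary components of $\zeta$. Three properties are clear from the definition: $\zeta^*\in\Q(\zeta)$; the ratio $\sigma(\zeta^*)/\zeta^*$ is always a power of $\zeta$; and $(\zeta^*)^{24}$ is a positive rational multiple of a root of unity of the same order as $\zeta^{24}$.

\begin{lemma}\label{lem:star}
If $\sigma$ fixes $\zeta^{24}$, then $\sigma(\zeta^*)=\zeta^{1/\lambda-1}\zeta^*$.
\end{lemma}

\begin{proof}
We may assume that $\zeta$ has prime power order $M$, so that $M\mid24(\lambda-1)$. If $M\mid24$, then $\lambda^{-1}\equiv\lambda\bmod M$. If $M=16$, then $\zeta^{1/\lambda-\lambda}=(-1)^{(\lambda^2-1)/8}=\sigma(\sqrt2)/\sqrt2$. If $M=32$, then $\lambda\equiv1+4j\bmod 32$ for some $j$, and $\lambda^{-1}-1\equiv-4j+16j^2\equiv3(\lambda-1)\bmod32$. In the remaining cases $M$ divides $(\lambda-1)^2$, so $\lambda^{-1}-1\equiv1-\lambda\bmod M$.
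\end{proof}

We can now give the exact field. Recall that $b$ is defined by \eqref{eq:b}.

\begin{theorem}\label{thm:field}
Let $f=\sum a_nq^n$ be a newform of weight $k\geq1$, level $N$ and Nebentypus $\chi$, and let $g\in\SL_2(\Z)$. Put $\rho=z_1^d\,(z_2^d)^*$ and $z=z_1z_2^*$.
\begin{enumerate}
\item Choose $m$ with $y_{1,m}\neq0$, and put $c=\chi_1(C)\chi_2(D)\,b\,z_1y_{1,m}$. Then
\[
K_{f|g}=\Q\bigl(c\,\overline{a_n}\,\rho^{(n-1)/d}:n\in\Sigma\bigr).
\]
\item If $\gcd(N',d^2)$ divides $24$, for example if neither $\chi_{-3}$ nor $\chi_{-4}$ is a self-twist of $f$, then
\[
K_{f|g}=\Q\bigl(b\,G(\overline{\chi_2})\,\overline{a_n}\,z^n:n\geq1\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e=d$ in case (1) and $e=1$ in case (2), and put $\rho_e=z_1^e(z_2^e)^*$. In both cases $\gcd(N',d^2)$ divides $24e$. We claim that \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:fix}
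\sigma\text{ fixes }\overline{a_n}\,\rho_e^{(n-1)/e}\text{ for all }n\in\Sigma.
\end{equation}
If $\sigma$ fixes $\zeta_{N'}^{24e}$, then $\sigma(\rho_e)=\xi^{-e}\rho_e$ by Lemma \ref{lem:star}, and the two conditions are the same. So it suffices to show that each of them forces $\sigma$ to fix $\zeta_{N'}^{24e}$. If \eqref{eq:star} holds, then $\xi^{d^2}=\xi^{N'}=1$, so $\xi^{24e}=1$ and we use \eqref{eq:xi}. If \eqref{eq:fix} holds, write $\rho_e/\sigma(\rho_e)=\nu^e$, where $\nu$ is an $N'$-th root of unity. Then $\sigma(\overline{a_n})=\nu^{n-1}\overline{a_n}$ for all $n$. Lemma \ref{lem:rigid} gives $\nu^{d^2}=1$, whence $\nu^{24e}=1$. Thus $\sigma$ fixes $\rho_e^{24}$, which is a nonzero rational multiple of a root of unity of the same order as $\zeta_{N'}^{24e}$. The claim follows.

By Corollary \ref{cor:module}, the nonzero number $c$ is a $\Q$-linear combination of coefficients of $f|g$. Hence $(f|g)^\sigma=\kappa\,f|g$ implies $\sigma(c)=\kappa c$. By Proposition \ref{prop:proportional} and the claim, $\sigma$ fixes $f|g$ if and only if it satisfies \eqref{eq:fix} and fixes $c$. As $a_1=1$, this proves (1).

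For (2), it remains to show that every $\sigma$ satisfying \eqref{eq:star} fixes $c/(b\,G(\overline{\chi_2})z)$. Here $\xi^{24}=1$, so $\xi^{p^2-1}=1$ for every prime $p\nmid N$, and $\sigma$ fixes $\overline{a_{p^2}}$. If $a_p\neq0$, then $d\mid p-1$, so that $\xi^{2(p-1)}=\xi^{p^2-1}\xi^{-(p-1)^2}=1$. Thus $\sigma$ also fixes $\overline{a_p}^{\,2}$, and \eqref{eq:hecke} shows that $\chi^\sigma=\chi$. The substitution $t\mapsto t/\lambda$ now gives
\[
\sigma(y_{1,m})=\chi_2(\lambda)\sum_t\overline{\chi_2}(t)\,z_2^{t^2/\lambda}\zeta_{N_2}^{mt}=\chi_2(\lambda)\,z_2^{1/\lambda-1}\,y_{1,m}.
\]
The last equality holds because the order of $z_2^{1/\lambda-1}$ divides $\gcd(24,N_2)$, hence divides $t^2-1$. By \eqref{eq:gauss} and Lemma \ref{lem:star}, $\sigma$ multiplies $G(\overline{\chi_2})z_2^*$ by the same factor, which finishes the proof.
\end{proof}

Next we compare $K_{f|g}$ with the upper bound $E=K_f(\zeta_{N'},G(\chi_1))$ of Remark \ref{rk:E}. The pseudo-eigenvalue plays no role in this comparison.

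\begin{theorem}\label{thm:compare}
Let $f$, $g$ and $z$ be as in Theorem \ref{thm:field}.
\begin{enumerate}
\item The composite of $K_f$ and $K_{f|g}$ is $K_f(\zeta_{N'}^d,\,G(\chi_1)z)$.
\item We have $K_{f|g}(\zeta_{N'})=E$ and $\zeta_{N'}^{d^2}\in K_{f|g}$. Hence $E/K_{f|g}$ is abelian of degree at most $d^2\leq144$.
\item We have $K_{f|g}=E$ unless one of the following holds:
\begin{enumerate}
\item $4\mid N'$ and $a_2=0$;
\item $3\mid N'$, $a_3=0$ and $\chi_{-3}$ is a self-twist of $f$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma\in\Aut(\C/K_f)$. By Corollary \ref{cor:key} with $t=1$,
\begin{equation}\label{eq:overK}
(f|g)^\sigma=f|g\iff\chi_1(\lambda)\xi^n=1\text{ whenever }b_n(f)\neq0.
\end{equation}
By \eqref{eq:b}, this amounts to $\xi^d=1$ and $\chi_1(\lambda)\xi=1$. The first condition says that $\sigma$ fixes $\zeta_{N'}^d$. When it holds, Lemma \ref{lem:star} applies to $z_2$ because $d\mid24$, and $\sigma$ multiplies $G(\chi_1)z$ by $(\chi_1(\lambda)\xi)^{-1}$. This proves (1).

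Now let $\sigma\in\Aut(\C)$ fix $f|g$. By Proposition \ref{prop:proportional} and \eqref{eq:xi}, it fixes $\zeta_{N'}^{d^2}$. If it also fixes $\zeta_{N'}$, then $\xi=1$ and \eqref{eq:star} shows that it fixes $K_f$. So $K_{f|g}(\zeta_{N'})$ contains $K_f$. Since $z\in\Q(\zeta_{N'})$, part (1) shows that this field is $E$, which proves (2).

If neither (a) nor (b) holds, then Lemma \ref{lem:d} gives $\Q(\zeta_{N'}^{d^2})=\Q(\zeta_{N'})$, so (3) follows from (2).
\end{proof}

When $d=1$ we can also find the smallest field over which an expansion at a given cusp is defined, complementing \cite[Proposition 6.1]{BN}.

\begin{corollary}
Assume that $d=1$. As $g$ runs through the matrices of $\SL_2(\Z)$ mapping $\infty$ to a given cusp, all the fields $K_{f|g}$ contain $K_f(\zeta_{N_2/\delta},G(\chi_1))$. Equality holds whenever $N_1\mid D$, and such matrices exist.
\end{corollary}

\begin{proof}
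The cusp determines $C$ up to sign, hence $N_1$, $N_2$, $\delta$ and $\chi_1$. We have $K_{f|g}=E$ and $N'=N_1'\cdot N_2/\delta$, where $N_1'=1$ if $N_1\mid D$. As $C$ is prime to $N_1$, this divisibility can be arranged by replacing $g$ with some $gT^j$, $j\in\Z$.
\end{proof}

\begin{remark}
If $\chi$ is trivial, then $b=\pm N^{-k/2}$ is rational. Comparing first coefficients in Corollary \ref{cor:key} shows that $(f|g)^\sigma=f|g$ forces $\xi=1$. So $K_{f|g}=E$ without exception, and we recover \cite[Theorem 7.6]{BN}.
\end{remark}

\begin{remark}
The criterion \eqref{eq:overK} holds for every nonzero $f\in M_k(\Gamma_0(N),\chi)$. Suppose that $\chi$ is trivial and that $f$ is not modular for $\Gamma_0(N/p)$ for any prime $p\mid N$. The group $\Gamma_0(N/p)$ is generated by $\Gamma_0(N)$ and $ST^{N/p}S^{-1}$ \cite[Corollary 7.2]{BN}, so no such $p$ divides all the $n$ with $b_n(f)\neq0$. Hence the composite of $K_f$ and $K_{f|g}$ is $K_f(\zeta_{N'})$. In this sense the bound of \cite[Theorem 4.1(2)]{BN} is optimal beyond newforms, a point raised in the introduction of \cite{davis}.
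\end{remark}

\section{Attaining the largest index}\label{sec:examples}

A small example already gives a negative answer to \cite[Question 7.8]{BN}. Take the newform $f=\eta(4\tau)^6$ of weight $3$, level $16$ and Nebentypus $\chi_{-4}$, and $g=ST^4=\sabcd0{-1}14$. Then $N'=4$ and $E=\Q(i)$. The transformation laws of $\eta$ give
\[
f|S=\frac i{64}\,\eta(\tau/4)^6,\qquad f|g=-\frac1{64}\,\eta(\tau/4)^6,
\]
so that $K_{f|g}=\Q$. Larger indices are obtained by twisting. We need the following classical computation; compare \cite[\S4]{atkin-li}.

\begin{lemma}\label{lem:twist}
Let $f_0=\sum\alpha_nq^n$ be a newform of weight $k$, level dividing $M$ and Nebentypus $\chi_0$. Let $\theta$ be a character such that $\theta$ and $\theta\chi_0$ are primitive modulo $M$. Then $f=\sum\theta(n)\alpha_nq^n$ is a newform of level $M^2$ and Nebentypus $\chi_0\theta^2$, for which
\[
b=\pm M^{-k-1}G(\theta)G(\theta\chi_0).
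\]
\end{lemma}

\begin{proof}
We have $f=G(\overline\theta)^{-1}\sum_u\overline\theta(u)f_0|T^{u/M}$, where $u$ runs through the units modulo $M$, and $f\in S_k(\Gamma_0(M^2),\chi_0\theta^2)$ by \cite[Proposition 3.64]{shimura1971}. If $uv-jM=1$, then $T^{u/M}W_{M^2}=M\sabcd ujMv T^{-v/M}$. Therefore
\[
f|W_{M^2}=G(\overline\theta)^{-1}\sum_v(\theta\chi_0)(v)f_0|T^{-v/M}=\pm\frac{G(\theta\chi_0)}{G(\overline\theta)}\,\overline f .
\]
A normalised eigenform of all Hecke operators whose image under the Fricke involution is proportional to its complex conjugate is a newform \cite[Theorem 9]{li}. We conclude using $G(\theta)G(\overline\theta)=\pm M$.
\end{proof}

We will take $M=r^2\ell$ and $\theta=\theta_0\psi$, where $\ell\nmid r$ is prime, $\psi$ is a non-trivial character modulo $\ell$, and $\theta_0$ and $\theta_0\chi_0$ are primitive modulo $r^2$. Write the units modulo $r^2$ as $t(1+rx)$, with $t$ and $x$ running through representatives modulo $r$. In $G(\theta_0)$ the sum over $x$ vanishes for all but one $t$, so $G(\theta_0)=r\,\theta_0(t)\zeta_{r^2}^t$ for that $t$. The same applies to $\theta_0\chi_0$. By the multiplicativity of Gauss sums,
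\begin{equation}\label{eq:btwist}
b\in\Q^\times\cdot\epsilon\,G(\psi)^2,
\end{equation}
where $\epsilon$ is a product of a power of $\zeta_{r^2}$ and of values of $\theta_0$, $\chi_0$ and $\psi$. Recall also from \eqref{eq:gauss} that $G(\psi)^j\in\Q(\zeta_j)$ if $\psi$ has order $j$.

\begin{theorem}\label{thm:sharp}
For each $d\in\{2,3,4,8,12\}$ there are a newform $f$ with invariant $d$ and a matrix $g\in\SL_2(\Z)$ such that $[E:K_{f|g}]=d^2$. In these examples $K_{f|g}$ does not contain $K_f$, and for $d=2$ the form $f$ has no non-trivial self-twist. Consequently the maximum of $[E:K_{f|g}]$ is $144$ over all newforms, and $4$ over the newforms without non-trivial self-twist.
\end{theorem}

\begin{proof}
For $d=3,4,8,12$, let $f_0=\sum\alpha_nq^n$ be respectively
\[
\eta(3\tau)^8,\qquad\eta(4\tau)^6,\qquad\eta(8\tau)\eta(16\tau),\qquad\eta(12\tau)^2.
\]
These are newforms of levels $9$, $16$, $128$ and $144$, with real Nebentypus $\chi_0$ of conductor dividing $d$ \cite{DKM,koike}. They lie in $q\Z[[q^d]]$, and $\alpha_{1+d}\neq0$.

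Put $\zeta=\zeta_{d^6}$. The classes congruent to $1$ modulo $d$ form a cyclic subgroup of $(\Z/d^6\Z)^\times$ of order $d^5$, generated by $1+d$. Choose a character $\theta_0$ modulo $d^6$ with $\theta_0(1+d)=\zeta^d$. Both $\theta_0$ and $\theta_0\chi_0$ are faithful on this subgroup, hence primitive. Since the subgroup contains all squares, their values lie in $\pm\zeta^\Z$. Choose a prime $\ell\equiv1\bmod2d^2$ and a character $\psi$ modulo $\ell$ of order $2d^2$. Let $f$ be the twist of $f_0$ by $\theta_0\psi$. It is a newform of level $N=d^{12}\ell^2$, and its invariant is $d$ because $\ell\nmid1+d$. For $g=ST^{N/d^6}$ we have $N'=d^6$, $\chi_1=\chi$ and
\[
f|g=b\zeta\sum_{n\geq1}\alpha_n\overline\psi(n)\,\overline{\theta_0}(n)\zeta^{n-1}q^{n/N}.
\]
Let $L=\Q(\zeta^{d^2})$, a field which contains the values of $\psi$. If $n\equiv(1+d)^j\bmod d^6$, then $n-1\equiv dj\bmod d^2$, so $\overline{\theta_0}(n)\zeta^{n-1}\in L$. Hence $K_{f|g}\subset L(b\zeta)$. By \eqref{eq:btwist} we have $(b\zeta)^{d^2}\in L$, so that $[K_{f|g}:\Q]\leq d^2[L:\Q]$.

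On the other hand $K_f\subset\Q(\zeta)$, so $E=\Q(\zeta,G(\chi))$. An automorphism fixing $\zeta$ multiplies $G(\chi)$ by $\overline\psi(\lambda)^2$, and $\lambda$ can be any unit modulo $\ell$. Thus $[E:\Q(\zeta)]=d^2$. As $[\Q(\zeta):L]=d^2$, we obtain $[E:K_{f|g}]\geq d^2$, and equality holds by Theorem \ref{thm:compare}(2).

For $d=2$, put $s=\sqrt{-15}$. The space $S_7(\Gamma_0(4),\chi_{-4})$ is the product of $\eta(\tau)^4\eta(2\tau)^2\eta(4\tau)^4$ with the two-dimensional space $M_2(\Gamma_0(4))$. Solving $\alpha_4=\alpha_2^2$ in it shows that its newforms are
\[
f_0=\sum\alpha_nq^n=q+(2+2s)q^2-8s\,q^3+(8s-56)q^4+10q^5+\cdots
\]
and $\overline{f_0}$, with coefficient field $\Q(s)$. A self-twist of $f_0$ is real and unramified outside $2$, so it is trivial because $\alpha_3\alpha_5\neq0$. For odd $n$, the relation $\overline{\alpha_n}=\chi_{-4}(n)\alpha_n$ gives $\alpha_n\in\Q\,s^{(n-1)/2}$.

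Let $\theta_0$ be primitive modulo $16$, let $\psi$ have order $8$ modulo $17$, and let $f$ be the twist of $f_0$ by $\theta_0\psi$. It is a newform of level $N=272^2$ without non-trivial self-twist, and its invariant is $2$. Take $g=ST^{N/32}$ and $\zeta=\zeta_{32}$, so that $N'=32$. The form $f|g$ is given by the same formula as above. For odd $n$ we have $\alpha_n\zeta^{n-1}\in\Q\,(s\zeta_{16})^{(n-1)/2}$. So $K_{f|g}\subset L(b\zeta)$, where $L=\Q(s\zeta_{16})$ has degree $8$ and contains $\zeta_8$. By \eqref{eq:btwist} we have $(b\zeta)^4\in L$, whence $[K_{f|g}:\Q]\leq32$. The field $K_f(\zeta)=\Q(s,\zeta)$ has degree $32$ and is unramified at $17$, so $G(\chi)$ has degree $4$ over it. Thus $[E:\Q]=128$, and the index is $4$ by Theorem \ref{thm:compare}(2).

Finally, by Theorem \ref{thm:compare} the composite of $K_f$ and $K_{f|g}$ contains $\zeta_{N'}^d$, so it has index at most $d$ in $E$. In all our examples it is therefore larger than $K_{f|g}$. The last assertion follows from Lemma \ref{lem:d} and Theorem \ref{thm:compare}(2).
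\end{proof}

Our results leave the following two points open.

\begin{question}
The twisting construction does not cover $d=6$. Is the index $36$ attained by a newform with this invariant?
\end{question}

\begin{question}
Theorem \ref{thm:module} gives no information at the primes dividing $\delta$, where lower bounds for the valuations of the coefficients are known for newforms on $\Gamma_0(N)$ \cite{CNS}. Is there an exact description of the module of coefficients at these primes?
\end{question}

\end{document}
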